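\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{conjecture}[theorem]{\bf Conjecture}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{On the paperfolding series in characteristics $p\equiv 1 \pmod 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adiceam, Nesharim and Lunnon conjectured that the paperfolding series violates the $t$-adic Littlewood conjecture over $\F_p$ if and only if $p\equiv 3\pmod 4$. The ``if'' half is known. We prove the ``only if'' half for every prime $p\equiv 5\pmod 8$, and altogether for a set of relative density $11/12$ among the primes $p\equiv 1\pmod 4$. We do not settle the remaining primes.
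\end{abstract}

\section{Introduction}

In 2004, de Mathan and Teuli\'e \cite{dMT} proposed several variants of Littlewood's conjecture on simultaneous approximation. One of them concerns formal Laurent series over a finite field. For $\Gamma\in\F_p(\!(t^{-1})\!)$, put $|\Gamma|=2^{\deg\Gamma}$, and write $\langle\Gamma\rangle$ for the sum of the terms of $\Gamma$ of negative degree. For a nonzero polynomial $R$ exactly divisible by $t^v$, put $|R|_t=2^{-v}$. The $t$-adic Littlewood conjecture asserted that
\[
c(\Gamma):=\inf_{R\in\F_p[t]\setminus\{0\}}|R|\cdot|R|_t\cdot|\langle R\Gamma\rangle|
\]
is always zero.

The first counterexample over a finite field was found by Adiceam, Nesharim and Lunnon \cite{ANL}, for $p=3$. It comes from the paperfolding sequence, which is defined by
\[
f(2n)=f(n)\quad(n\geqslant1),\qquad f(2n+1)=(-1)^n\quad(n\geqslant0).
\]
For an odd prime $p$, let
\begin{equation}\label{eqn:Lambda}
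\Lambda_p(t)=\sum_{n\geqslant1}f(n)t^{-n}=\sum_{k\geqslant0}\frac{t^{2^k}}{t^{2^{k+1}}+1}\in\F_p(\!(t^{-1})\!).
\end{equation}
On the basis of computations, the same authors predicted for which primes this series remains a counterexample.

\begin{conjecture}[Adiceam--Nesharim--Lunnon \cite{ANL}]\label{conj:ANL}
Let $p$ be an odd prime. Then $c(\Lambda_p)>0$ if $p\equiv3\pmod4$, and $c(\Lambda_p)=0$ if $p\equiv1\pmod4$.
\end{conjecture}

In \cite{ANL} the conjecture is phrased in terms of the \emph{deficiency} of a sequence, which measures the largest square of zeros in its table of Hankel determinants. The deficiency is unbounded exactly when $c$ vanishes at the generating series. The sequences considered there are the $\{0,1\}$-valued paperfolding sequence and Lunnon's Pagoda sequence \cite{Lun}. Their generating series have the form $r\Lambda_p+s$ with $r,s\in\F_p(t)$ and $r\neq0$. Clearing denominators shows that $c(r\Lambda_p+s)=0$ if and only if $c(\Lambda_p)=0$, so everything below applies to both sequences.

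The first half of Conjecture \ref{conj:ANL} is a theorem of Adiceam and Badziahin \cite{AB}, and Lai and Sprang \cite{LS} gave a short proof of it. When $p\equiv1\pmod4$, other series violate the $t$-adic Littlewood conjecture. This was shown by Garrett and Robertson \cite{GR} for $p=5$, and in \cite{LS} for every such $p$. These results say nothing about $\Lambda_p$ itself. To our knowledge, the second half of Conjecture \ref{conj:ANL} has not been proved for any infinite set of primes.

We establish the second half for most primes.

\begin{theorem}\label{thm:main}
Let $p\equiv1\pmod4$ be a prime, and let $T$ be the order of $2$ in $\F_p^\times$. Suppose that one of the following holds:
\begin{itemize}
\item[\textup{(a)}] $T$ is divisible by $4$;
\item[\textup{(b)}] $T$ is odd and $T\geqslant8\sqrt p$.
\end{itemize}
Then $c(\Lambda_p)=0$. More precisely, there is $\varepsilon=\varepsilon(p)>0$ such that
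\begin{equation}\label{eqn:main}
\inf_{R\in\F_p[t]\setminus\{0\}}|R|^{1+\varepsilon}\cdot|R|_t\cdot|\langle R\Lambda_p\rangle|=0.
\end{equation}
These primes include every $p\equiv5\pmod8$, and they have relative density $11/12$ among the primes $p\equiv1\pmod4$.
\end{theorem}

\begin{remark}
Together with \cite{AB}, Theorem \ref{thm:main} proves Conjecture \ref{conj:ANL} for a set of primes of density $23/24$. It falls short of the full conjecture. It does not cover the primes $p\equiv1\pmod8$ with $T\equiv2\pmod4$, which have density $1/24$. Nor does it cover those with $T$ odd and $T<8\sqrt p$, which have density zero. For the first of these two classes our argument stops because the sum $S$ in \eqref{eqn:S} vanishes.
\end{remark}

The proof rests on the functional equation
\begin{equation}\label{eqn:functional}
\Lambda_p(t)=\Lambda_p(t^2)+\frac{t}{t^2+1},
\end{equation}
which turns a rational approximation into one of about twice the degree. This doubling step appears in \cite[Lemma 3]{SS}, and iterating such steps is standard for Mahler functions; see for instance \cite{BZ}. When $-1$ is a square, a doubled approximation may fail to be in lowest terms, and this gives case (a) at once. For case (b) we follow a neighbouring approximation through repeated doublings. We show that one of its parameters is translated by a nonzero constant every $T$ steps, and so takes every value in $\F_p$. We then conclude with Weil's bound, in a way similar to the end game of Bourgain, Gamburd and Sarnak \cite{BGS} for Markoff triples.

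Section \ref{sec:2} introduces the approximants and derives Theorem \ref{thm:main} from Proposition \ref{prop:key}. That proposition is proved in Section \ref{sec:3}.

\section{Reduction to a key property of approximants}\label{sec:2}

From now on $p\equiv1\pmod4$, and $i\in\F_p$ is a fixed square root of $-1$. We work with the variable $x=t^{-1}$ and the power series
\[
\Theta(x)=(1-x^2)\sum_{n\geqslant1}f(n)x^n\in\F_p[[x]].
\]
The notation $O(x^N)$ stands for an element of $x^N\F_p[[x]]$. Multiplying \eqref{eqn:functional} by $1-x^4$ gives
\begin{equation}\label{eqn:Theta}
(1+x^2)\,\Theta(x)=\Theta(x^2)+x(1-x^2).
\end{equation}

Let $a,b,h$ be integers with $b\geqslant0$, $a\geqslant b+3$ and $h\geqslant1$. An \emph{approximant of type $(a,b)$ and excess $h$} is a pair $(P,Q)\in\F_p[x]^2$ such that
\[
Q\neq0,\qquad \deg P\leqslant a,\qquad\deg Q\leqslant b,\qquad Q\Theta-P=O(x^{a+b+h}).
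\]
An approximant of excess $h+1$ is in particular one of excess $h$. The \emph{double} of a pair $(P,Q)$ is the pair $(P^*,Q^*)$ given by
\begin{equation}\label{eqn:double}
P^*(x)=P(x^2)+x(1-x^2)Q(x^2),\qquad Q^*(x)=(1+x^2)Q(x^2).
\end{equation}
Its values at the fourth roots of unity are
\begin{equation}\label{eqn:values}
\begin{aligned}
P^*(\pm1)&=P(1), & Q^*(\pm1)&=2Q(1),\\
P^*(\pm i)&=P(-1)\pm2iQ(-1),\qquad & Q^*(\pm i)&=0.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:double}
Let $(P,Q)$ be an approximant of type $(a,b)$ and excess $h$.
\begin{itemize}
\item[\textup{(1)}] If $P$ and $Q$ are not coprime, then there is an approximant of excess $h+1$.
\item[\textup{(2)}] If $h\geqslant2$, then $(P^*,Q^*)$ is an approximant of type $(2a,2b+2)$ and excess $2h-2$.
\item[\textup{(3)}] If $P(-1)=\pm2iQ(-1)$, then there is an approximant of excess $2h$ whose value at $x=1$ is a nonzero scalar times $(P(1),2Q(1))$.
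\end{itemize}
\end{lemma}

\begin{proof}
For (1), divide $P$ and $Q$ by a common factor of degree $d\geqslant1$. The order of $Q\Theta-P$ at $x=0$ drops by at most $d$. So the quotient has type $(a-d,b-d)$ and excess $h+d$.

By \eqref{eqn:Theta} and \eqref{eqn:double},
\[
Q^*(x)\Theta(x)-P^*(x)=Q(x^2)\Theta(x^2)-P(x^2)=O(x^{2a+2b+2h}).
\]
Also $\deg P^*\leqslant\max(2a,2b+3)=2a$ and $\deg Q^*\leqslant2b+2$. This proves (2).

Under the hypothesis of (3), both $P^*$ and $Q^*$ are divisible by $x\pm i$, by \eqref{eqn:values}. Removing this factor does not change the order at $x=0$, so the quotient has type $(2a-1,2b+1)$ and excess $2h$. Its value at $x=1$ is $(1\pm i)^{-1}(P(1),2Q(1))$.
\end{proof}

It is therefore enough to find one sufficiently good approximant.

\begin{lemma}\label{lem:three}
If there is an approximant of excess $3$, then \eqref{eqn:main} holds for some $\varepsilon>0$.
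\end{lemma}

\begin{proof}
Given an approximant $(P,Q)$ of type $(a,b)$ and excess $h$, put
\[
R(t)=t^a(1-t^{-2})Q(t^{-1}).
\]
This is a nonzero polynomial of degree at most $a$, and it is divisible by $t^{a-b-2}$. Hence $|R|\cdot|R|_t\leqslant2^{b+2}$. The series $R\Lambda_p$ differs from the polynomial $t^aP(t^{-1})$ by a series of degree at most $-b-h$. Thus
\[
|R|\leqslant2^a\qquad\text{and}\qquad|R|\cdot|R|_t\cdot|\langle R\Lambda_p\rangle|\leqslant2^{2-h}.
\]
Now start from an approximant of type $(a_0,b_0)$ and excess $3$, and double it $k$ times. By Lemma \ref{lem:double}(2), the result has $a=2^ka_0$ and $h=2^k+2$. Letting $k\to\infty$ gives \eqref{eqn:main} for every $\varepsilon<1/a_0$.
\end{proof}

Let $W$ be the set of all $q\in\F_p^\times$ for which some approximant $(P,Q)$ of excess $2$ satisfies $P(1)=1$ and $Q(1)=q$. Let $H$ be the subgroup of $\F_p^\times$ generated by $2$.

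\begin{lemma}\label{lem:W}
The set $W$ is a union of cosets of $H$, and it contains $H$. If there is no approximant of excess $3$, then $W$ is disjoint from $iH\cup(-iH)$.
\end{lemma}

\begin{proof}
Let $q\in W$ be represented by $(P,Q)$. By Lemma \ref{lem:double}(2) and \eqref{eqn:values}, the double has excess $2$ and takes the value $(1,2q)$ at both $x=1$ and $x=-1$. So $2q\in W$, and $W$ is a union of cosets of $H$.

Since $f(8)=f(9)=f(10)=1$, the coefficient $f(10)-f(8)$ of $x^{10}$ in $\Theta$ is zero. Let $P_0$ be the sum of the terms of $\Theta$ of degree at most $9$. Then $(P_0,1)$ has type $(9,0)$ and excess $2$. By telescoping, $P_0(1)=f(8)+f(9)=2$. Hence $1/2\in W$, and so $H\subseteq W$.

Finally, if $W$ meets $iH\cup(-iH)$, then it contains an element $q$ with $4iq=\pm1$. The double considered above then satisfies $P^*(-1)=\pm2iQ^*(-1)$. Lemma \ref{lem:double}(3) yields an approximant of excess $4$.
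\end{proof}

To obtain further elements of $W$, we use the polynomials
\[
A(z)=(1+z)^2-4iz^2\qquad\text{and}\qquad B(z)=1+i(1-z)^2.
\]

\begin{proposition}[The key property of approximants]\label{prop:key}
Suppose that $T$ is odd and that there is no approximant of excess $3$. If $q\in W$ and $A(q)B(q)\neq0$, then $A(q)/B(q)\in W$.
\end{proposition}

When $H$ is large, no nonempty proper union of its cosets can have this invariance. To see this we use Weil's bound in the following form \cite[Theorem 5.41]{LN}. Let $\eta$ be a character of $\F_p^\times$ of order $m>1$, extended by $\eta(0)=0$. Let $G\in\F_p[z]$ have $d$ distinct roots in $\overline{\F}_p$, and suppose that $G$ is not a constant multiple of an $m$-th power. Then
\[
\Bigl|\sum_{z\in\F_p}\eta(G(z))\Bigr|\leqslant(d-1)\sqrt p.
\]

\begin{lemma}\label{lem:Weil}
Suppose that $T\geqslant8\sqrt p$. Let $Z$ be a union of cosets of $H$ with $\emptyset\neq Z\neq\F_p^\times$. Then there is $q\in Z$ such that $A(q)B(q)\neq0$ and $A(q)/B(q)\notin Z$.
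\end{lemma}

\begin{proof}
Put $m=(p-1)/T\geqslant2$, and let $\eta$ be a character of order $m$. Its kernel is $H$. Let $X=\{q\in\F_p^\times: A(q)B(q)\neq0\}$. For $0\leqslant r,s<m$, put
\[
S_{r,s}=\sum_{q\in X}\eta(q)^r\,\eta\Bigl(\frac{A(q)}{B(q)}\Bigr)^{s}
=\sum_{z\in\F_p}\eta\bigl(z^{m+r}A(z)^{m+s}B(z)^{2m-s}\bigr).
\]
Clearly $S_{0,0}\geqslant p-5$.

We have $A(0)B(0)=1+i\neq0$, and $B$ has two distinct roots. If both were roots of $A$, then comparing the coefficients of $z$ would give $A=iB$. But
\[
A(z)-iB(z)=(2-4i)z^2+(2-i),
\]
and this polynomial is nonzero because $p\nmid6$. So some simple root of $B$ is not a root of $zA(z)$. In the polynomial $z^{m+r}A^{m+s}B^{2m-s}$, this root has multiplicity $2m-s$ and the root $0$ has multiplicity $m+r$. The polynomial has at most five distinct roots. Weil's bound therefore gives
\[
|S_{r,s}|\leqslant4\sqrt p\qquad\text{for }(r,s)\neq(0,0).
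\]

Write the indicator functions of $Z$ and of $\F_p^\times\setminus Z$ as $\sum_rc_r\eta^r$ and $\sum_sd_s\eta^s$. Then $c_0=|Z|/(p-1)$, $d_0=1-c_0$, and $d_s=-c_s$ for $s\neq0$. Put $v=c_0d_0$ and $\sigma=\sum_{r\neq0}|c_r|$. Parseval's identity gives $\sum_{r\neq0}|c_r|^2=v$, so $\sigma^2\leqslant(m-1)v$. Since $1/m\leqslant c_0\leqslant1-1/m$, we have $m-1\leqslant m^2v$, and hence $\sigma\leqslant mv$. The number of elements $q$ with the required properties is thus
\[
\sum_{r,s}c_rd_sS_{r,s}\geqslant v(p-5)-4\sqrt p\,(\sigma+\sigma^2)\geqslant v\bigl(p-8m\sqrt p+4\sqrt p-5\bigr).
\]
This is positive, because $8m\sqrt p\leqslant mT<p$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}} assuming Proposition \textup{\ref{prop:key}}]
By Lemma \ref{lem:three}, we need only find an approximant of excess $3$. Suppose that there is none. Lemma \ref{lem:W} then shows that $H\subseteq W$ and $i\notin W$. In case (a) this is absurd, since $i\in H$. In case (b), Lemma \ref{lem:Weil} applies to $Z=W$ and contradicts Proposition \ref{prop:key}. This proves \eqref{eqn:main}.

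It remains to count the primes. If $p\equiv5\pmod8$, then $2$ is not a square modulo $p$, so $4\mid T$.

Next fix $j\geqslant3$, and consider the primes for which $2^j$ exactly divides $p-1$. They have density $2^{-j}$. The field $K=\mathbb{Q}(\zeta_{2^{j+1}})$ does not contain $2^{1/4}$, whereas $\sqrt2\in\mathbb{Q}(\zeta_{2^j})$. Hence, for $1\leqslant s\leqslant j$, the number $2^{1/2^s}$ has degree $2^{s-1}$ over both $\mathbb{Q}(\zeta_{2^j})$ and $K$. By Chebotarev's theorem, $2$ is a $2^s$-th power modulo a proportion $2^{1-s}$ of our primes. Now $T\equiv2\pmod4$ means that $2$ is a $2^{j-1}$-th power but not a $2^j$-th power, and this happens for a proportion $2^{1-j}$ of them. The primes with $j>J$ have density $2^{-J}$, so we may sum over $j$. The primes $p\equiv1\pmod4$ with $T\equiv2\pmod4$ therefore have density
\[
\sum_{j\geqslant3}2^{-j}\cdot2^{1-j}=\frac1{24}.
\]

Finally, Erd\H os and Murty \cite{EM} proved that if $\delta(p)\to0$ as $p\to\infty$, then the order of $2$ modulo $p$ is at least $p^{1/2+\delta(p)}$ for all primes outside a set of density zero. Taking $\delta(p)=\log8/\log p$, we see that the primes with $T<8\sqrt p$ have density zero. So the primes $p\equiv1\pmod4$ that satisfy (a) or (b) have density $\frac12-\frac1{24}=\frac{11}{24}$, as claimed.
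\end{proof}

\section{Proof of the key property of approximants}\label{sec:3}

Let $(P,Q)$ be an approximant of type $(a,b)$. We call $(U,V)\in\F_p[x]^2$ a \emph{companion} of $(P,Q)$ if
\begin{equation}\label{eqn:companion}
\deg U\leqslant a-1,\qquad\deg V\leqslant b,\qquad UQ-VP=x^{a+b}.
\end{equation}
Comparing degrees shows that $V\neq0$. Moreover,
\[
Q\cdot(V\Theta-U)=V\cdot(Q\Theta-P)-x^{a+b}=O(x^{a+b}).
\]
So if $Q(0)\neq0$ and $a\geqslant b+4$, then a companion is an approximant of type $(a-1,b)$ and excess $1$. Our aim is to find a companion to which Lemma \ref{lem:double}(3) applies.

\begin{proof}[Proof of Proposition \textup{\ref{prop:key}}]
Let $q\in W$, and put $q_k=2^kq$ for $k\geqslant0$. By Lemma \ref{lem:W},
\begin{equation}\label{eqn:nonzero}
1+q_k^2\neq0\qquad\text{for all }k\geqslant0.
\end{equation}
Take an approximant representing $q/2\in W$, and let $(P_0,Q_0)$ be its double. For $k\geqslant0$, let $(P_{k+1},Q_{k+1})$ be the double of $(P_k,Q_k)$. By Lemma \ref{lem:double}(2), each $(P_k,Q_k)$ is an approximant of excess $2$. Its type $(a_k,b_k)$ consists of even integers satisfying
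\[
a_k\geqslant b_k+4,\qquad a_{k+1}=2a_k,\qquad b_{k+1}=2b_k+2.
\]
By \eqref{eqn:values},
\begin{equation}\label{eqn:PQ}
P_k(\pm1)=1,\qquad Q_k(\pm1)=q_k.
\end{equation}

There is no approximant of excess $3$, so $P_k$ and $Q_k$ are coprime by Lemma \ref{lem:double}(1). Since $P_k(0)=Q_k(0)\Theta(0)$, it follows that $Q_k(0)\neq0$. Also $\deg P_0=a_0$, for otherwise $(P_0,Q_0)$ would have type $(a_0-1,b_0)$ and excess $3$. The linear map $(U,V)\mapsto UQ_0-VP_0$ is therefore injective on the pairs with $\deg U\leqslant a_0-1$ and $\deg V\leqslant b_0$. It takes values in the polynomials of degree at most $a_0+b_0$, and both spaces have dimension $a_0+b_0+1$. Hence $(P_0,Q_0)$ has a companion $(U_0,V_0)$.

We now construct companions for all $k$ by induction. Suppose that $(U_k,V_k)$ is a companion of $(P_k,Q_k)$. Since $a_k+b_k$ is even, \eqref{eqn:companion} and \eqref{eqn:PQ} allow us to write
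\begin{equation}\label{eqn:y}
V_k(\pm1)=q_ky_k^{\pm},\qquad U_k(\pm1)=y_k^\pm+\frac1{q_k}
\end{equation}
with $y_k^+,y_k^-\in\F_p$. By \eqref{eqn:nonzero}, we may define the linear polynomial
\[
g_k(x)=y_k^-+\frac{1-2q_kx}{q_k(1+4q_k^2)}.
\]
Let $(U_k^*,V_k^*)$ be the double of $(U_k,V_k)$, and put
\begin{equation}\label{eqn:next}
U_{k+1}=\frac{x^2U_k^*+g_kP_{k+1}}{1+x^2},\qquad
V_{k+1}=\frac{x^2V_k^*+g_kQ_{k+1}}{1+x^2}=x^2V_k(x^2)+g_k(x)Q_k(x^2).
\end{equation}
By \eqref{eqn:values}, \eqref{eqn:PQ} and \eqref{eqn:y}, we have $P_{k+1}(\pm i)=1\pm2iq_k$ and
\[
U_k^*(\pm i)=y_k^-(1\pm2iq_k)+\frac1{q_k}=g_k(\pm i)\,P_{k+1}(\pm i).
\]
So $U_{k+1}$ is a polynomial. From $\deg U_k^*\leqslant\max(2a_k-2,\,2b_k+3)=2a_k-2$ we get $\deg U_{k+1}\leqslant a_{k+1}-1$, and clearly $\deg V_{k+1}\leqslant b_{k+1}$. Finally, \eqref{eqn:double} gives
\[
U_k^*Q_{k+1}-V_k^*P_{k+1}=(1+x^2)\,x^{2a_k+2b_k}.
\]
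Hence $U_{k+1}Q_{k+1}-V_{k+1}P_{k+1}=x^{a_{k+1}+b_{k+1}}$, and $(U_{k+1},V_{k+1})$ is a companion of $(P_{k+1},Q_{k+1})$.

Evaluating $V_{k+1}$ at $x=\pm1$ in \eqref{eqn:next} and dividing by $q_{k+1}=2q_k$, we find
\[
y_{k+1}^\pm=\frac{y_k^++y_k^-}{2}+\frac{1\mp q_{k+1}}{q_{k+1}(1+q_{k+1}^2)}.
\]
In terms of the mean $\mu_k=(y_k^++y_k^-)/2$, this says that for all $k\geqslant1$,
\begin{equation}\label{eqn:mu}
\mu_k=\mu_{k-1}+\frac1{q_k(1+q_k^2)}\qquad\text{and}\qquad y_k^\pm=\mu_k\mp\frac1{1+q_k^2}.
\end{equation}
The sequence $(q_k)$ has period $T$. Therefore $q_{jT}=q$ and $\mu_{jT}=\mu_0+jS$ for all $j\geqslant0$, where
\begin{equation}\label{eqn:S}
S=\sum_{k=1}^T\frac1{q_k(1+q_k^2)}
=\sum_{k=1}^T\left(\frac1{q_k}+\frac1{2(i-q_k)}+\frac1{2(-i-q_k)}\right).
\end{equation}
The elements $q_1,\dots,q_T$ are the roots of $z^T-q^T$. Taking the logarithmic derivative of this polynomial gives
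\[
\sum_{k=1}^T\frac1{z-q_k}=\frac{Tz^{T-1}}{z^T-q^T}.
\]
We apply this at $z=0$ and $z=\pm i$, none of which is a root, by \eqref{eqn:nonzero}. Since $T$ is odd and $1<T<p$, we obtain
\[
S=\frac{T\,i^{T-1}}2\left(\frac1{i^T-q^T}+\frac1{-i^T-q^T}\right)=-\frac{T\,i^{T-1}q^T}{1+q^{2T}}\neq0.
\]
Consequently $y_{jT}^-=\mu_0+jS+(1+q^2)^{-1}$ runs through all of $\F_p$ as $j$ runs from $1$ to $p$.

By \eqref{eqn:nonzero} with $k=1$, we have $2iq-1\neq0$. So we can choose a positive multiple $k$ of $T$ such that
\[
y_k^-=\frac1{q(2iq-1)}.
\]
For this $k$, equation \eqref{eqn:y} gives
\[
U_k(-1)=\frac{2i}{2iq-1}=2iV_k(-1).
\]
The companion $(U_k,V_k)$ is an approximant of excess $1$. Lemma \ref{lem:double}(3) thus provides an approximant of excess $2$ whose value at $x=1$ is a nonzero scalar times $(U_k(1),2V_k(1))$.

By \eqref{eqn:mu} we have $y_k^+=y_k^--2/(1+q^2)$. Substituting this in \eqref{eqn:y} yields
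\begin{align*}
V_k(1)&=\frac1{2iq-1}-\frac{2q}{1+q^2}=\frac{A(q)}{(2iq-1)(1+q^2)},\\
U_k(1)&=\frac{V_k(1)+1}{q}=\frac{2B(q)}{(2iq-1)(1+q^2)}.
\end{align*}
The value of the new approximant at $x=1$ is therefore a nonzero scalar times $(B(q),A(q))$. If $A(q)B(q)\neq0$, rescaling shows that $A(q)/B(q)\in W$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
F.~Adiceam and D.~Badziahin, \emph{On the $P(t)$-adic Littlewood conjecture in characteristics $\ell\equiv3\pmod4$}, Adv. Math. \textbf{503} (2026), article 111213.

\bibitem{ANL}
F.~Adiceam, E.~Nesharim and F.~Lunnon, \emph{On the $t$-adic Littlewood conjecture}, Duke Math. J. \textbf{170} (2021), 2371--2419.

\bibitem{BZ}
D.~Badziahin and E.~Zorin, \emph{Thue--Morse constant is not badly approximable}, Int. Math. Res. Not. IMRN (2015), no.~19, 9618--9637.

\bibitem{BGS}
J.~Bourgain, A.~Gamburd and P.~Sarnak, \emph{Markoff triples and strong approximation}, C. R. Math. Acad. Sci. Paris \textbf{354} (2016), 131--135.

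\bibitem{EM}
P.~Erd\H os and M.~R.~Murty, \emph{On the order of $a$ (mod $p$)}, in: Number Theory (Ottawa, 1996), CRM Proc. Lecture Notes \textbf{19}, Amer. Math. Soc., 1999, 87--97.

\bibitem{GR}
S.~Garrett and S.~Robertson, \emph{Counterexamples to the $p(t)$-adic Littlewood conjecture over small finite fields}, Math. Comp. \textbf{95} (2026), 1961--1986.

\bibitem{LS}
L.~Lai and J.~Sprang, \emph{On the $P(t)$-adic Littlewood conjecture in odd characteristics}, arXiv:2606.00633 (2026).

\bibitem{LN}
R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{Lun}
F.~Lunnon, \emph{The Pagoda sequence: a ramble through linear complexity, number walls, D0L sequences, finite state automata, and aperiodic tilings}, Electron. Proc. Theor. Comput. Sci. \textbf{1} (2009), 130--148.

\bibitem{dMT}
B.~de Mathan and O.~Teuli\'e, \emph{Probl\`emes diophantiens simultan\'es}, Monatsh. Math. \textbf{143} (2004), 229--245.

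\bibitem{SS}
C.~Shallit and J.~Shallit, \emph{A sequence over an integer alphabet of size $8$ with all nonzero shifted Hankel determinants}, arXiv:2612.10148 (2026).

\end{thebibliography}

\end{document}
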